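\documentclass[11pt, oneside]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of group connectivity\\ in 3-edge-connected signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In 1992, Jaeger, Linial, Payan, and Tarsi showed that 3-edge-connected graphs are $A$-connected whenever $A$ is an abelian group of order at least 6. Brewer Castano, McDonald, and Nurse obtained the same conclusion for 3-edge-connected, 2-unbalanced signed graphs, provided $|A|\neq 7$. We give a short, self-contained proof of their theorem. It uses one ear decomposition, a greedy choice of a flow value for each ear, and a correction along an Euler tour.
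\end{abstract}

\section{Introduction}

All graphs here are finite, with loops and parallel edges allowed. The definitions concerning signed graphs and flows are collected in Section~\ref{sec:signed}.

Seymour \cite{Seymour} proved that nowhere-zero 6-flows exist in all 2-edge-connected graphs, and Bouchet \cite{Bouchet} conjectured that they exist in every signed graph that has a nowhere-zero integer flow at all. The conjecture has been proved with 11 in place of 6 by DeVos, Li, Lu, Luo, Zhang, and Zhang \cite{DLLZZ}, with 9 by Han, Li, Luo, and Zhou \cite{HLLZ}, and with 8 by Echeverr\'ia and Henderschedt \cite{EH}. The 3-edge-connected case of the last result is due to DeVos, Nurse, and \v{S}\'amal \cite{DNS}.

Group connectivity asks for a nowhere-zero function with any prescribed feasible boundary, of which a flow is the special case with boundary zero. The notion comes from Jaeger, Linial, Payan, and Tarsi \cite{JLPT}, who established it for 3-edge-connected graphs and all abelian groups of order at least 6. Li, Luo, Ma, and Zhang \cite{LLMZ} carried it over to signed graphs and treated the 4-edge-connected case. Our subject is the following theorem.

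\begin{theorem}[Brewer Castano, McDonald, Nurse \cite{BMN}]\label{main}
If $A$ is an abelian group with $|A|\geq 6$ and $|A|\neq 7$, then every 3-edge-connected, 2-unbalanced signed graph is $A$-connected.
\end{theorem}

The proof in \cite{BMN} first reduces to cubic graphs, using contractible configurations and the unsigned theorem of \cite{JLPT}. It then has three branches. Signed graphs without two disjoint negative cycles are handled by Slilaty's structure theorem and duality in the projective plane. Groups of composite order are handled by a decomposition due to DeVos. Groups of prime order require a second decomposition, built around a ``negative sun'' and proved with the 2-linkage theorem. We show that a single decomposition of the first kind is enough for all the groups, and that it can be found directly in the given graph. No reduction, planarity, or linkage argument is needed, and we assume no earlier result on flows.

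Several of our ingredients are known. The plan is that of Jaeger et al.\ \cite{JLPT}, as presented in \cite[Section 5]{DLMS}: first keep the values on a spanning tree $T$ outside a small set $Y$, and then remove the zeros off $T$ by adding a flow with values in $Y$. Our decomposition is a version, for arbitrary degrees, of the one in Seymour's second proof \cite{Seymour}, with DeVos's idea of starting from a negative peripheral cycle (see \cite[Section 5]{BMN}). The rerouting that produces it goes back to Tutte \cite{Tutte}; related arguments appear in \cite{BMN, DLMS} and, without a reduction to cubic graphs, in \cite{DMN}. Lemma~\ref{lem:euler} is a variant of a result of Cheng, Lu, Luo, and Zhang \cite{CLLZ}. From \cite{BMN} we take the five-element set $Y$, and the idea of saving one edge by choosing the sign of the correcting flow.

What is new is the treatment of parity. In a signed graph, the correcting flow may have to use one additional edge $e^*$ outside $T$, so the value on $e^*$ must also be controlled. This is the purpose of the negative sun in \cite{BMN}. We observe instead that the value on $e^*$ can be decided together with one of the ears (Lemma~\ref{lem:flows}). An average over the group then shows that this costs only one edge with a value in $Y$ (Lemma~\ref{lem:greedy}), and that edge is saved by the choice of sign.

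Section~\ref{sec:signed} shows how walks give flows, Section~\ref{sec:decomp} contains the decomposition, and Section~\ref{sec:proof} proves Theorem~\ref{main}. At the end we recover the additional statement in \cite{BMN} that $|A|=7$ may be allowed when there are no two disjoint negative cycles. We do not settle the case $|A|=7$ in general.

\section{Signed graphs and group connectivity}\label{sec:signed}

For a set $X$ of vertices, $\delta(X)$ is the set of edges with exactly one end in $X$. A graph $G$ is \emph{3-edge-connected} if $|\delta(X)|\geq 3$ whenever $\emptyset\neq X\subsetneq V(G)$. Loops and pairs of parallel edges count as cycles.

A \emph{signed graph} is a graph $G$ in which each edge $e$ has a sign $\sigma(e)\in\{1,-1\}$. The sign of an edge-set, subgraph, or walk is the product of the signs of its edges, counted with multiplicity in the case of a walk. We denote it by $\sigma$ as well, and speak of \emph{positive} and \emph{negative} objects accordingly. \emph{Switching} at a vertex changes the sign of each non-loop edge at that vertex, and $G$ is \emph{2-unbalanced} if at least two edges remain negative after any sequence of switchings. A signed graph with no negative cycle can be switched so that all its edges are positive \cite{Zaslavsky}. So if $G$ is 2-unbalanced, then $G$ has a negative cycle, and so does $G-e$ for every edge $e$. This is all we use about that hypothesis.

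Each edge $e$ consists of two half-edges $h,h'$. An \emph{orientation} gives them values $\tau(h),\tau(h')\in\{1,-1\}$ with $\tau(h)\tau(h')=-\sigma(e)$. We fix an arbitrary orientation throughout. For an abelian group $A$, the \emph{boundary} of $f:E(G)\to A$ is given by
\[
\partial f(v)=\sum_{h}\tau(h)f(e_h),
\]
where $h$ runs over the half-edges at $v$ and $e_h$ is the edge containing $h$. We call $f$ a \emph{flow} if $\partial f=0$. An \emph{$A$-boundary} is a function $\beta:V(G)\to A$ such that $\sum_v\beta(v)=2b$ for some $b\in A$. The signed graph $G$ is \emph{$A$-connected} if every $A$-boundary equals $\partial f$ for some $f:E(G)\to A\setminus\{0\}$.

We write $\one_v$ for the indicator function of a vertex $v$. If $\chi$ is integer-valued and $x\in A$, then $x\chi$ is the $A$-valued function with values $\chi(\cdot)x$. Clearly $\partial(x\chi)=x\,\partial\chi$.

All of our functions on edges are built from walks. Let $W=v_0e_1v_1\cdots e_kv_k$ be a walk whose $i$th step leaves $v_{i-1}$ by the half-edge $h_i$. Put $s_0=1$ and $s_i=\sigma(e_1)\cdots\sigma(e_i)$. Define $\chi_W:E(G)\to\Z$ by starting from zero and adding $s_{i-1}\tau(h_i)$ to the value on $e_i$, for each $i$. Thus each traversal of an edge contributes $\pm1$ to its value. The $i$th step contributes $s_{i-1}\one_{v_{i-1}}-s_i\one_{v_i}$ to the boundary, and these terms telescope to give
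\begin{equation}\label{eq:walk}
\partial\chi_W=\one_{v_0}-\sigma(W)\one_{v_k}.
\end{equation}
In particular, $\chi_W$ is a flow when $W$ is a positive closed walk.

Our first lemma says that boundaries are easy to achieve if zeros are allowed.

\begin{lemma}\label{lem:start}
If $G$ is a connected signed graph with a negative cycle, then every $A$-boundary $\beta$ equals $\partial f_0$ for some $f_0:E(G)\to A$.
\end{lemma}

\begin{proof}
Let $\sum_v\beta(v)=2b$, and let $N$ be a negative closed walk starting at a vertex $r$. Each vertex $v$ has a positive walk $W_v$ to $r$: take any path, and append $N$ if the path is negative. By \eqref{eq:walk}, the function $f_0=b\chi_N+\sum_v\beta(v)\chi_{W_v}$ has boundary $2b\one_r+\sum_v\beta(v)(\one_v-\one_r)=\beta$.
\end{proof}

The second lemma will be used to remove zeros. We identify a spanning tree $T$ with its edge-set. For $Z\subseteq E(G)\setminus T$, let $F_Z$ be the symmetric difference of the fundamental cycles $C_e$ with respect to $T$, over all $e\in Z$. Then $F_Z$ is the unique edge-set with even degree at every vertex such that $F_Z\setminus T=Z$, and $\sigma(F_Z)=\prod_{e\in Z}\sigma(C_e)$.

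\begin{lemma}\label{lem:euler}
Let $T$ be a spanning tree of a signed graph $G$, and let $Z\subseteq E(G)\setminus T$. There is a function $\psi:E(G)\to\Z$ with $|\psi|=1$ on $Z$, $|\psi|\leq2$ on $T$, and $\psi=0$ elsewhere, such that $\partial\psi=(1-\sigma(F_Z))\one_r$ for some vertex $r$.
\end{lemma}

\begin{proof}
Take $F_Z$ together with two copies of each edge of $T\setminus F_Z$. The resulting graph is connected and has even degrees, so it has an Euler tour. In $G$, this tour is a closed walk $W$ of sign $\sigma(F_Z)$. It traverses each edge of $Z$ once, each edge of $T$ once or twice, and no other edge. Take $\psi=\chi_W$ and apply \eqref{eq:walk}.
\end{proof}

\section{Decompositions}\label{sec:decomp}

Let $S\subseteq V(G)$ be nonempty. An \emph{$S$-ear} is either a nontrivial path that meets $S$ in exactly its two ends, or a cycle that meets $S$ in exactly one vertex. We traverse an ear from $S$ to $S$. Its first and last edges, which may coincide, are its \emph{end-edges}, and its other edges are \emph{inner}. If an ear has vertices outside $S$, then they lie in one component $K$ of $G-S$, and we say that the ear passes \emph{through} $K$. Its inner edges are then exactly its edges in $K$.

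\begin{lemma}\label{lem:nonsep}
Let $G$ be a 3-edge-connected signed graph.
\begin{enumerate}[(i)]
\item If $G$ has a negative cycle, then it has a negative cycle $P$ such that $G-E(P)$ is connected.
\item If $\emptyset\neq S\subseteq V(G)$ and $K$ is a component of $G-S$, then there is an $S$-ear $P$ through $K$ such that $K-E(P)$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts together, putting $S=\emptyset$ and $K=G$ in (i). A \emph{candidate} is a negative cycle in (i), and an $S$-ear through $K$ in (ii). Candidates exist in (ii) because $K$ is connected and at least two edges join it to $S$. Choose a candidate $P$ and a component $H$ of $K-E(P)$ with $|V(H)|$ maximum.

Suppose that $V(H)\neq V(K)$, and let $X$ be the vertex-set of a component of $K-V(H)$. Every edge of $\delta(X)$ joins $X$ to $S$ or to $H$; call those of the second kind \emph{links}. There is a link because $K$ is connected, and all links lie on $P$ because $H$ is a component of $K-E(P)$. We will find a candidate $P'$ that omits some link, and such that every edge of $E(P')\setminus E(P)$ has an end in $X$. Then $H$ together with the omitted link is a connected subgraph of $K-E(P')$, contrary to the maximality of $H$. Note that $P$ contains a positive even number of edges of $\delta(X)$.

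Suppose first that this number is two. Since $|\delta(X)|\geq3$, some edge $g\in\delta(X)$ is not on $P$. It is not a link, so it joins $X$ to $S$, and we are in (ii). Traverse $P$ in a direction in which it leaves $X$ by a link. Let $P'$ follow $P$ until it enters $X$, continue along a path of $G[X]$ to $g$, and finish with $g$. This is a candidate that omits the link.

Suppose now that the number is at least four. Then $P$ meets $X$ in at least two maximal subpaths. Let $Q$ be a shortest path in $G[X]$ joining two different such subpaths, with ends $x,y$. Then $Q$ has no edge or internal vertex on $P$. Form $P'$ from $P$ by replacing an $(x,y)$-path $L\subseteq P$ with $Q$. In (ii), take the path $L$ that avoids $S$. In (i), the two choices for $L$ have opposite signs, so one of them makes $P'$ negative. In both cases $P'$ is a candidate. By the choice of $x$ and $y$, the path $L$ contains an edge of $\delta(X)$. This edge is a link because $L\subseteq K$, and $P'$ omits it.
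\end{proof}

\begin{theorem}\label{thm:decomp}
Let $G$ be a 3-edge-connected signed graph with a negative cycle. Then $G$ has a spanning tree $T$ and subgraphs $G_0\subseteq G_1\subseteq\dots\subseteq G_m=G$ such that
\begin{enumerate}[(a)]
\item $G_0$ is a negative cycle $D$;
\item for $1\leq i\leq m$, $G_i=G_{i-1}\cup P_i$, where $P_i$ is a $V(G_{i-1})$-ear with no edge in $G_{i-1}$;
\item every edge of $T$ is an end-edge of some $P_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B_i$ consist of $E(D)$ and the inner edges of $P_1,\dots,P_i$. We choose $D$ and the ears so that $G-B_i$ is always connected. Lemma~\ref{lem:nonsep}(i) provides $D$. If $G_{i-1}$ is not spanning, choose $P_i$ by applying Lemma~\ref{lem:nonsep}(ii) to $S=V(G_{i-1})$ and any component $K$ of $G-S$. The connected graph $K-E(P_i)$ is a subgraph of $G-B_i$, and it contains both ends of every edge of $B_i\setminus B_{i-1}$. Since $G-B_{i-1}$ is connected, so is $G-B_i$. Once all vertices have been reached, add the remaining edges one at a time, as ears without inner edges. Finally, let $T$ be any spanning tree of $G-B_m$.
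\end{proof}

Next we give each ear a flow, in such a way that one prescribed edge of $D$ behaves as if it belonged to an ear. This is the only place where we need 2-unbalanced rather than just the existence of a negative cycle.

\begin{lemma}\label{lem:flows}
In Theorem~\ref{thm:decomp}, suppose that $G$ is 2-unbalanced, and let $e^*\in E(D)$. Then there are integer flows $\chi_1,\dots,\chi_m$ and an index $j\in\{1,\dots,m\}$ such that
\begin{enumerate}[(a)]
\item each $\chi_i$ is $\pm1$ on $E(P_i)$ and is zero outside $E(G_i)$;
\item $\chi_j(e^*)=\pm1$, and $\chi_i(e^*)=0$ for all $i<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G_{i-1}-e^*$ is connected, some cycle $N_i$ of $G_i-e^*$ contains $P_i$. Choose $N_i$ to be negative if possible. If $N_i$ is positive, let $W_i$ go once around $N_i$. If $N_i$ is negative, take a path $L$ in $G_{i-1}-e^*$ from a vertex of $N_i$ to a vertex of $D$, and let $W_i$ go around $N_i$, along $L$, around $D$, and back along $L$. Either way, $W_i$ is a positive closed walk in $G_i$ that traverses each edge of $P_i$ exactly once. So $\chi_i=\chi_{W_i}$ is a flow satisfying (a).

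The walk $W_i$ traverses $e^*$ once if $N_i$ is negative, and not at all otherwise. Hence (b) holds for the least $j$ with $N_j$ negative, provided there is one. To see that there is, take a negative cycle $N$ of $G-e^*$ and the least $i$ with $N\subseteq G_i$. Then $i\geq1$, and $N$ uses an edge of $P_i$. The vertices of $P_i$ outside $G_{i-1}$ have degree two in $G_i$, so $N$ contains all of $P_i$. Thus $N_i$ was chosen to be negative.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $G$ be a 3-edge-connected, 2-unbalanced signed graph, let $A$ be an abelian group, and let $\beta$ be an $A$-boundary. Take $T,D,P_1,\dots,P_m$ from Theorem~\ref{thm:decomp}. The cycle $D$ has no edge in $T$, so $E(D)=F_{E(D)}$ and $\prod_{e\in E(D)}\sigma(C_e)=\sigma(D)=-1$. We may therefore fix an edge $e^*\in E(D)$ whose fundamental cycle $C_{e^*}$ is negative. Put $T^*=T\cup\{e^*\}$, and take $\chi_1,\dots,\chi_m$ and $j$ from Lemma~\ref{lem:flows}.

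\begin{lemma}\label{lem:greedy}
Let $Y\subseteq A$ be a finite set with $0\in Y$, $|Y|\geq2$, and $2|Y|<|A|$. Each of the following conditions is satisfied by some $f:E(G)\to A$ with $\partial f=\beta$.
\begin{enumerate}[(i)]
\item No edge of $T$ has its value in $Y$.
\item No edge of $T^*$ has value zero, and at most one edge of $T^*$ has its value in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $f_0$ from Lemma~\ref{lem:start}, and let $f=f_0+\sum_{i=1}^m x_i\chi_i$, where $x_m,x_{m-1},\dots,x_1\in A$ will be chosen in that order. Every choice gives $\partial f=\beta$. Say that the choice of $x_i$ \emph{decides} the edges of $P_i$, and also decides $e^*$ if $i=j$. If $x_i$ decides $e$, then by Lemma~\ref{lem:flows} we have $f(e)=c\pm x_i$, where $c$ depends only on the choices made before $x_i$. So exactly $|Y|$ values of $x_i$ give $f(e)\in Y$, and exactly one of these gives $f(e)=0$.

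Every edge of $T$ is decided by some $x_i$, and each $x_i$ decides at most two edges of $T$. Since $2|Y|<|A|$, we can choose each $x_i$ so that these edges have values outside $Y$. This proves (i).

For (ii), do the same for all $i\neq j$. The choice of $x_j$ decides at most three edges of $T^*$. Charge each possible value of $x_j$ two units for each of these edges that it makes zero, and one unit for each that it puts in $Y\setminus\{0\}$. The total charge is at most
\[
3(|Y|+1)<2(2|Y|+1)\leq 2|A|,
\]
where the first inequality uses $|Y|\geq2$. So some value is charged at most one unit, and we take it as $x_j$.
\end{proof}

Now assume that $|A|\geq6$ and $|A|\neq7$. We must find a nowhere-zero function with boundary $\beta$.

\subsection{The case for groups with an element of order two.}

Let $a\in A$ have order two, and take $f$ from Lemma~\ref{lem:greedy}(i) with $Y=\{0,a\}$. The set $Z$ of zeros of $f$ is disjoint from $T$, so Lemma~\ref{lem:euler} gives a function $\psi$ for $Z$. Since $\partial\psi$ takes only even values, $a\psi$ is a flow, and $f+a\psi$ has boundary $\beta$. This function equals $a$ on $Z$. It is nonzero on $T$, where $f$ avoids the subgroup $Y$ and $a\psi$ lies in $Y$. On every other edge it agrees with $f$, which is nonzero there.

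\subsection{The case for groups with no element of order two.}\label{sub:odd}

Here $|A|\notin\{6,8,10\}$, so $|A|=9$ or $|A|\geq11$. Choose $a\in A\setminus\{0\}$, of order three if $|A|=9$, and let $Y=\{0,\pm a,\pm2a\}$. Then $|Y|=3$ if $|A|=9$, and $2\leq|Y|\leq5$ always, so $2|Y|<|A|$.

Take $f$ from Lemma~\ref{lem:greedy}(ii). The set $Z_0$ of zeros of $f$ is disjoint from $T^*$. Since $C_{e^*}$ is negative, one of the two sets $Z\in\{Z_0,\,Z_0\cup\{e^*\}\}$ has $\sigma(F_Z)=1$. For this $Z$, the function $\psi$ of Lemma~\ref{lem:euler} is a flow. Hence
\[
f^+=f+a\psi\qquad\text{and}\qquad f^-=f-a\psi
\]
both have boundary $\beta$. We check that one of them is nowhere zero.

If $e\notin T^*$, then either $f(e)=0$ and $\psi(e)=\pm1$, or $f(e)\neq0$ and $\psi(e)=0$. So $f^+(e)$ and $f^-(e)$ are both nonzero. The same is true if $e\in T^*$ and $f(e)\notin Y$, because $\pm a\psi(e)\in Y$. At most one edge $e$ remains, and it has $f(e)\neq0$. Since $A$ has no element of order two,
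\[
f^+(e)+f^-(e)=2f(e)\neq0 .
\]
So one of $f^+,f^-$ is nonzero on $e$ as well. This completes the proof of Theorem~\ref{main}.\hfill$\square$

\subsection{The case for $\Z_7$, when $G$ has no two disjoint negative cycles.}

The order seven was excluded only because $\psi$ may take the values $\pm2$. When these values can be avoided, the same proof applies.

\begin{proposition}[Brewer Castano, McDonald, Nurse \cite{BMN}]
A 3-edge-connected, 2-unbalanced signed graph with no two vertex-disjoint negative cycles is $\Z_7$-connected.
\end{proposition}

\begin{proof}
Let $a=1$ and $Y=\{0,\pm1\}$, so that $2|Y|<7$, and choose $f$ and $Z$ as in Section~\ref{sub:odd}. Each component of the subgraph formed by $F_Z$ is an edge-disjoint union of cycles, so a component of negative sign contains a negative cycle. Hence at most one component is negative, and since $\sigma(F_Z)=1$, none is. Let $\psi$ be the sum of the flows $\chi_W$, taking one Euler tour $W$ of each component. Then $\psi$ is $\pm1$ on $F_Z$ and zero elsewhere. In particular $\pm a\psi$ has all its values in $Y$, and the final paragraph of Section~\ref{sub:odd} applies unchanged.
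\end{proof}

\end{document}
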